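\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[The critical Bochner-Riesz multiplier and $A_p$ weights]{The Bochner-Riesz multiplier at the critical index: sharp weighted bounds and Vinogradov's method}
\author{Claude}
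\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bochner-Riesz multiplier of order $(n-1)/2$ satisfies the sharp weighted bound $[w]_{A_p}^{\max\{1,1/(p-1)\}}$ for $p\le p_n$ and for $p\ge p_n'$, where $p_n>(1+\sqrt5)/2$. The known exponent is lowered for every other $p$; for $A_2$ weights in the plane it drops from $2$ to $17/12+\eps$. Both statements fail when the ball is replaced by a suitable smooth convex body of positive curvature. The main new tool is an estimate of Vinogradov type for very short bilinear exponential sums over arbitrary separated sets.
\end{abstract}

\maketitle

\section{Introduction}

By Hyt\"onen's $A_2$ theorem \cite{Hy}, a Calder\'on-Zygmund operator has norm $O([w]_{A_p}^{\max\{1,1/(p-1)\}})$ on $L^p(w)$. The later proofs by sparse domination \cite{Le,La,LN} gave a way to study the same question for operators with rough or oscillating kernels. Benea, Bernicot and Luque \cite{BBL} brought this method to the Bochner-Riesz multipliers, and it was developed further in \cite{CCDO,LMR,BRS}.

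The order $(n-1)/2$ is the smallest one for which the Bochner-Riesz operator is bounded on $L^p(w)$ for all $w\in A_p$. It is therefore the order at which one asks whether the $A_2$ theorem remains true. The problem of the optimal dependence on $[w]_{A_p}$ is recorded in \cite[Section 2]{BBL}; see also \cite{LS,LPR,LPRR}. To our knowledge it has not been solved for any value of $p$. We solve it for all $p$ outside an interval around $2$, and we improve the known bounds inside that interval. The exact exponent for $p$ near $2$ remains open.

The difficulty is arithmetic. The kernel behaves like $e^{2\pi i|x|}|x|^{-n}$. A weight with $[w]_{A_2}=N$, and its inverse, can both concentrate on sets of density $e^{-N}$, and on such sets the operator becomes a discrete exponential sum. Its frequency can exceed every power of the number of terms, so that stationary phase and $TT^*$ arguments give nothing. We obtain cancellation by adapting Vinogradov's method to arbitrary point sets. Conversely, we show that a weighted bound for the operator implies a bound for lattice sums.

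\medskip
Section \ref{sec:results} contains the statements. In Section \ref{sec:control} we deduce the main theorem from three propositions and the exponential sum estimate, which are proved in Sections \ref{sec:local}, \ref{sec:vin} and \ref{sec:conc}. Section \ref{sec:lower} gives the lower bounds.

\section{Definitions and Main results}\label{sec:results}

Throughout, $n\ge2$, $e(t)=e^{2\pi it}$, and
\[
d:=2\lfloor n/2\rfloor,\qquad \theta:=\frac{d+3}{d+4}.
\]
Constants may depend on $n$, $p$ and a parameter $\eps$, but never on the weight. We write $f(E)=\int_E|f|$, $\av f_Q=f(Q)/|Q|$, $\av f_{Q,s}=\av{|f|^s}_Q^{1/s}$ and $\av{f,g}=\int fg$.

\medskip
\paragraph{\bf The operator at the critical index} Let $\B$ be the Fourier multiplier on $\R^n$ with symbol $(1-|\xi|^2)_+^{(n-1)/2}$. Its kernel $K$ is smooth, and the asymptotics of Bessel functions give
\begin{equation}\label{eq:kernel}
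K(x)=c_n|x|^{-n}\cos\big(2\pi|x|-\tfrac{n\pi}2\big)+O(|x|^{-n-1}),\qquad |x|\ge1,
\end{equation}
with $c_n>0$.

\medskip
\paragraph{\bf Weighted norm inequalities} For $1<p<\infty$ and a weight $w$ we put $\sigma=w^{1-p'}$ and $[w]_{A_p}=\sup_Q\av w_Q\av\sigma_Q^{p-1}$. A family $\calS$ of cubes is \emph{sparse} if its members contain pairwise disjoint subsets of at least half their measure. The following was known.

\begin{thm}
Let $1<p<\infty$ and $w\in A_p$.
\begin{itemize}
\item[(i)] {\rm Shi-Sun \cite{SS}:} $\B$ is bounded on $L^p(w)$.
\item[(ii)] {\rm Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}:} for every $s>1$,
\[
|\av{\B f,g}|\lesssim s'\sup_{\calS}\sum_{Q\in\calS}\av f_Q\av g_{Q,s}|Q|.
\]
\item[(iii)] {\rm Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR}:} $\|\B\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{p/(p-1)}$.
\end{itemize}
\end{thm}

Our main result is the following.

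\begin{theorem}\label{thm:main}
There is $\kappa=\kappa(n)>0$ such that for all $1<p<\infty$ and $w\in A_p$,
\[
\|\B\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\alpha(p)},\qquad
\alpha(p)=\max\Big\{1,\ \frac1{p-1},\ \frac1p+(1-\kappa)\min\Big(1,\frac1{p-1}\Big)\Big\}.
\]
Moreover, for every $\eps>0$,
\[
\|\B\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^{\frac32-\frac1{2d+8}+\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $p_n>(1+\sqrt5)/2$ be given by $p_n(p_n-1)=1/(1-\kappa)$. If $1<p\le p_n$ or $p_n'\le p<\infty$, then
\[
\|\B\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{\max\{1,1/(p-1)\}},
\]
and the exponent cannot be lowered.
\end{corollary}

\medskip
\paragraph{\bf Bilinear exponential sums} We call a complex measure $\mu$ on $\R^n$ \emph{$\delta$-spread} if $|\mu|(Q)\le|Q|$ for every cube $Q$, of any orientation, with side at least $\delta$. Up to normalization, any $\delta$-separated set with bounded coefficients gives such a measure.

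\begin{theorem}\label{thm:vin}
Let $\psi$ be smooth and supported in $\{1/4\le|x|\le1\}$. Let $1\le m\le j$, and let $\mu,\nu$ be $2^{-m}$-spread measures supported in a cube of side $3$. Then
\[
\Big|\iint e(2^j|x-y|)\,\psi(x-y)\,d\mu(x)\,d\nu(y)\Big|\le C\exp\Big(-c\,\frac{m^{d+4}}{j^{d+3}}\Big),
\]
where $c,C>0$ depend only on $n$ and $\psi$.
\end{theorem}

Thus at frequency $\lambda$ there is already cancellation for well-spaced sets of $\exp((\log\lambda)^{\theta+\eps})$ points.

\medskip
\paragraph{\bf The role of arithmetic} For a symmetric convex body $\Omega$ with Minkowski functional $\rho$, let $\B_\Omega$ be the multiplier with symbol $(1-\rho^2)_+^{(n-1)/2}$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(i)] There is a symmetric convex body $\Omega$, with $C^\infty$ boundary of positive curvature, such that for $1<p\le2$ the bound $\|\B_\Omega\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^\alpha$ fails for all $\alpha<1+1/p$.
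\item[(ii)] Let $a=(\frac12,0,\dots,0)$. If $\|\B\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^\alpha$ for all $w\in A_2$, where $\alpha\ge1$, then for integers $M\ge3$ and $\lambda\ge M$,
\[
\Big|\sum_{k\in\Z^n}\prod_{i=1}^n\Big(1-\frac{|k_i|}M\Big)_+\frac{\cos(2\pi\lambda|k+a|-\frac{n\pi}2)}{|k+a|^n}\Big|\lesssim(\log\lambda)^{\alpha-1/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The $A_2$ exponent $3/2$ is elementary: it follows by summing \eqref{eq:decay} below. By (i), the gain $\kappa>0$ cannot be obtained from smoothness and curvature alone. By (ii), the linear $A_2$ bound would give the estimate $(\log\lambda)^{1/2}$ for a lattice sum with square-root phases. For sums of this kind, such as $\sum_{k\le M}k^{-1-i\lambda}$, the method of Vinogradov and Korobov stops at $(\log\lambda)^{2/3}$; see \cite[Section 8.5]{IK}.
\end{remark}

\section{Control of the multiplier by a sparse form and a remainder}\label{sec:control}

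We begin with the elementary operators. By \eqref{eq:kernel}, there are a complex constant $c$ and a real radial function $\psi$ as in Theorem \ref{thm:vin} such that
\begin{equation}\label{eq:split}
K=\sum_{j\ge1}\big(cK_j+\overline{cK_j}\big)+O\big((1+|x|)^{-n-1}\big),\qquad K_j(x)=2^{-jn}e(|x|)\psi(2^{-j}x).
\end{equation}
If $Q$ is a standard dyadic cube of side $2^j$ and $P=3Q$, we write $j(P)=j$, and for $j\ge1$ we put
\[
T_Pf=K_j*(f\one_Q).
\]
This function is supported in $P$, and
\begin{equation}\label{eq:trivial}
|T_Pf|\lesssim\av f_P.
\end{equation}
By the three lattice theorem \cite{LN}, the cubes $3Q$ form $3^n$ dyadic lattices. We fix one of them, $\calD$. The $2^{nm}$ descendants of $P\in\calD$ of generation $m$ are denoted by $\calD_m(P)$.

\begin{definition}
A function $f$ is \emph{$m$-flat} on $P$ if $\av f_{P'}\le1$ for all $P'\in\calD_m(P)$. The \emph{concentration set} of an arbitrary $f$ is
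\[
C_m(f,P):=\bigcup\big\{P'\in\calD_m(P):\av f_{P'}>2\av f_P\big\}.
\]
Thus $f\one_{P\setminus C_m(f,P)}$ is $2\av f_P$ times an $m$-flat function.
\end{definition}

\begin{proof}[Sketch of the proof for Theorem \ref{thm:main}]
On each cube $P$ we split $f$ according to how it concentrates. The part on $C_1(f,P)$ adds up to an ordinary sparse form, and this is the main term. The part that puts very little mass on each small cube is negligible by an $L^2$ estimate. What remains lives on sets whose overlap, as $P$ varies, is not much larger than $[w]_{A_p}$. We split this remainder, and the test function $g$, at a depth $m$ that depends on the scale. The flat parts are negligible by oscillation. The concentrated parts satisfy a weighted estimate which gains from the smallness of $m$.
\end{proof}

Dilating by $2^{-j}$ turns an $m$-flat function on $P$ into a constant multiple of a $2^{-m}$-spread measure. So Theorem \ref{thm:vin} says that, if $f,g$ are $m$-flat on $P$ and $1\le m\le j=j(P)$, then
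\begin{equation}\label{eq:vin}
|\av{T_Pf,g}|\lesssim\exp(-c\,m^{d+4}/j^{d+3})\,|P|.
\end{equation}
We also need three propositions, whose proofs are postponed.

\begin{proposition}\label{prop:L2}
We have $\|T_P\|_{L^2\to L^2}\lesssim2^{-j(P)/4}$. Suppose moreover that $1\le L<j(P)$, that $\av f_P\le1$, and that $f(Q)\le2^{-L}|P|$ for all $Q\in\calD$ with $Q\subset P$ and $j(Q)=L$. Then $\av{T_Pf}_{P,2}\lesssim2^{-L/4}$.
\end{proposition}

\begin{proposition}\label{prop:moments}
There is $C=C(n)$ with the following property. If $k,m$ are positive integers with $k^2\le2^m$ and $j(P)\ge Ck^2m$, and $f$ is $m$-flat on $P$, then $\av{|T_Pf|^{2k}}_P\le C^k2^{-km}$.
\end{proposition}

\begin{proposition}\label{prop:conc}
Let $f,g$ be bounded and compactly supported. The sums over $P$ below run over the cubes of $\calD$ with $1\le j(P)\le J$, and the constants do not depend on $J$.
\begin{itemize}
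\item[(a)] There is a sparse family $\calS\subset\calD$ such that
\[
\sum_Pf\big(C_1(f,P)\big)\av g_P\lesssim\sum_{Q\in\calS}\av f_Q\av g_Q|Q|.
\]
\item[(b)] Let $E_P,E_P'\subset P$ satisfy $\sum_P\one_{E_P}\le L_1$ and $\sum_P\one_{E'_P}\le L_2$. Suppose that $E_P\subset C_m(f,P)$ for all $P$, or that $E_P'\subset C_m(g,P)$ for all $P$. Then for $1<p<\infty$,
\[
\sum_P\frac{f(E_P)\,g(E'_P)}{|P|}\lesssim[w]_{A_p}^{1/p}\big(m^{1/p'}L_1^{1/p}+m^{1/p}L_2^{1/p'}\big)\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\B$ is self-adjoint and $[\sigma]_{A_{p'}}=[w]_{A_p}^{p'-1}$, we may assume $p\le2$. Fix a small $\eps>0$, and put $N=[w]_{A_p}+N_0$ with $N_0=N_0(n,p,\eps)$ large. Let $f,g$ be bounded and compactly supported, with $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. Cubes with $f(P)g(P)=0$ can be ignored.

\smallskip
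\emph{Step 1: single scales.} The sharp reverse H\"older inequality \cite{HP} states that $\av w_{Q,s}\le2\av w_Q$ when $s'\ge C[w]_{A_p}$. We apply it to $w$ and to $\sigma$. With $q=C_1N$ and $\tilde q=C_1N^{p'-1}\ge q$, for a large constant $C_1$, H\"older's inequality gives
\[
\av f_{P,\tilde q'}\lesssim\av{|f|^pw}_P^{1/p}\av\sigma_P^{1/p'},\qquad
\av g_{P,q'}\lesssim\av{|g|^{p'}\sigma}_P^{1/p'}\av w_P^{1/p}.
\]
Hence, for every $j$,
\begin{equation}\label{eq:single}
\sum_{j(P)=j}\av f_{P,\tilde q'}\av g_{P,q'}|P|\lesssim N^{1/p}.
\end{equation}
The error in \eqref{eq:split} is dominated by a sum of such forms with coefficients $2^{-j}$, so it contributes $O(N^{1/p})$. The kernels $\overline{K_j}$ are treated by conjugating $f$ and $g$. It therefore suffices to bound $\sum_{P\in\calD}|\av{T_Pf,g}|$.

As in \cite{HRT}, we interpolate between the size estimate \eqref{eq:trivial} and the $L^2$ bound of Proposition \ref{prop:L2}. With \eqref{eq:single} this gives
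\begin{equation}\label{eq:decay}
\sum_{j(P)=j}|\av{T_Pf,g}|\lesssim2^{-j/(2\tilde q)}N^{1/p}.
\end{equation}
So the scales $j>J:=\lfloor N^{p'-1+\eps}\rfloor$ contribute $O(1)$, and the scales $j<N^{1/2}$ contribute $O(N^{1/p+1/2})$. For the remaining cubes, call a term \emph{negligible} if it is
\[
O\big(2^{-cN^\eps}\av f_P\av g_{P,q'}|P|\big).
\]
By \eqref{eq:single}, negligible terms add up to $O(1)$.

\smallskip
\emph{Step 2: the sparse form.} Let $L=\lceil N^{1+\eps}\rceil$. If $j(P)\le L$, put $G_P=P$. Otherwise let $G_P$ be the union of the cubes $Q\subset P$ of $\calD$ with $j(Q)=L$ and $f(Q)\ge2^{-L}f(P)$. We partition $P$ into
\[
C_1(f,P),\qquad P\setminus\big(G_P\cup C_1(f,P)\big),\qquad H_P:=G_P\setminus C_1(f,P).
\]

By \eqref{eq:trivial} and Proposition \ref{prop:conc}(a), the parts of $f$ on the first sets contribute at most a constant times a sparse form $\sum_{Q\in\calS}\av f_Q\av g_Q|Q|$. Such a form is $O([w]_{A_p}^{\max\{1,1/(p-1)\}})=O(N^{1/(p-1)})$ by \cite{CMP}.

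Let $f_0$ be the part of $f$ on the second set. Proposition \ref{prop:L2} and \eqref{eq:trivial} give $\av{T_Pf_0}_{P,q}\lesssim2^{-L/(2q)}\av f_P$. Thus $\av{T_Pf_0,g}$ is negligible.

The third sets satisfy
\begin{equation}\label{eq:overlap}
\sum_P\one_{H_P}\le2L.
\end{equation}
Indeed, a point $y$ lies in at most $L$ cubes with $1\le j(P)\le L$. Let $P_1\supsetneq\dots\supsetneq P_t$ be the larger cubes with $y\in H_{P_i}$, and let $Q\ni y$ have $j(Q)=L$. Since $y\notin C_1(f,P_i)$, the child of $P_i$ containing $y$ has mass at most $2^{1-n}f(P_i)\le f(P_i)/2$. Hence $2^{-L}f(P_1)\le f(Q)\le2^{-t}f(P_1)$, and $t\le L$.

\smallskip
\emph{Step 3: the remainder.} We divide the scales $N^{1/2}\le j\le J$ into $O(\log N)$ blocks $N^x\le j<2N^x$, where $1/2\le x\le p'-1+\eps$. For one block, put
\[
z=\min\{\theta x,(2-x)_+\}\le\frac{2\theta}{1+\theta}<1,\qquad m=\lceil N^{z+3\eps}\rceil,
\]
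and let $f_P=f\one_{H_P\setminus C_m(f,P)}$, $g_P=g\one_{P\setminus C_m(g,P)}$. We claim that $\av{T_Pf_P,g_P}$ is negligible.

If $z=\theta x$, then $m\le j$ and $m^{d+4}/j^{d+3}\gtrsim N^\eps$, so the claim follows from \eqref{eq:vin}. If $z=(2-x)_+$, take $k=\lceil L/m\rceil$. Since $N^{3\eps}\le m\le N$, we have $2k\le q$, $k^2\le2^m$ and
\[
k^2m\lesssim N^{2-z-\eps}\le N^{-\eps}j.
\]
Proposition \ref{prop:moments} and \eqref{eq:trivial} now give $\av{T_Pf_P}_{P,q}\lesssim2^{-L/q}\av f_P$, and the claim follows again.

Up to negligible terms, $|\av{T_P(f\one_{H_P}),g}|$ is therefore at most a constant times
\[
\frac{f\big(H_P\cap C_m(f,P)\big)\,g(P)}{|P|}+\frac{f(H_P)\,g\big(C_m(g,P)\big)}{|P|}.
\]
By \eqref{eq:overlap}, Proposition \ref{prop:conc}(b) applies to both terms with $L_1=2L$ and $L_2=2N^x$. The block contributes
\begin{equation}\label{eq:block}
\lesssim N^{1/p+O(\eps)}\big(N^{z/p'+1/p}+N^{z/p+x/p'}\big).
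\end{equation}

\smallskip
\emph{Step 4: the exponents.} At the cost of another $O(\eps)$ we may assume $x\le1/(p-1)$. Put
\[
x_p=\min\Big\{\frac2{1+\theta},\frac1{p-1}\Big\},\qquad
\beta(p)=\max\Big\{\frac1p+\frac{\theta x_p}{p'},\ x_p\Big(\frac\theta p+\frac1{p'}\Big)\Big\}.
\]
We have $z\le\theta x_p$. The quantity $z/p+x/p'$ increases up to $x=2/(1+\theta)$, does not increase from there to $x=2$, and is at most $1/p$ when $2\le x\le1/(p-1)$. So both exponents in the parentheses of \eqref{eq:block} are at most $\beta(p)$. As $\beta(p)\ge1/2$, we have proved
\[
\|\B\|_{L^p(w)\to L^p(w)}\lesssim N^{1/(p-1)}+N^{1/p+\beta(p)+O(\eps)}.
\]

Now $\beta(2)=(1+\theta)/2$, which gives the $A_2$ estimate. For $p<2$ we have $\theta x_p<1$ and $\theta/p+1/p'<(1+\theta)/2$, so $\beta(p)<1$ as well. By continuity, $\beta\le1-2\kappa$ on $[3/2,2]$ for some $\kappa>0$. For $p\le3/2$ the first term dominates, because $1+1/p<1/(p-1)$.
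\end{proof}

\section{Localized estimates for the operators $T_P$ (Propositions \ref{prop:L2} and \ref{prop:moments})}\label{sec:local}

The first proof is Christ's $TT^*$ argument \cite{Ch}. The second is a version of it for high moments, in which the dependence on the order of the moment matters.

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $j=j(P)$, and let $\Gamma_j$ be the inverse Fourier transform of the radial function $|\widehat{K_j}|^2$. It is supported in $|x|\le2^{j+1}$. Integration by parts gives $|\widehat{K_j}(\xi)|\lesssim2^{-jn}$ for $|\xi|\le1/2$. For $|\xi|\ge1/2$ we use polar coordinates, the decay of the Fourier transform of the spherical measure, and $\|K_j\|_2^2\lesssim2^{-jn}$. This yields
\[
|\Gamma_j(x)|\lesssim2^{-jn}(1+|x|)^{-1/2}.
\]
Hence $\|\Gamma_j\|_1\lesssim2^{-j/2}$, which proves the first assertion. For the second, every ball of radius $2^L$ carries mass $O(2^{-L}|P|)$ of $f\one_P$. Therefore
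\[
\|T_Pf\|_2^2\le\iint_{P\times P}|\Gamma_j(y-y')f(y)f(y')|\,dy\,dy'\lesssim(2^{-L}+2^{-L/2})|P|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Put $M=2^m$ and $\lambda=2^{j(P)}$. After dilating and expanding the power, we must bound $C^k\int|I(\mathbf y)|\,d\mu^{\otimes2k}(\mathbf y)$. Here $\mu$ is a positive $M^{-1}$-spread measure on a unit cube, and
\[
I(\mathbf y)=\int e(\lambda\Phi(x))\prod_{i=1}^{2k}\psi(x-y_i)\,dx,\qquad\Phi(x)=\sum_{i=1}^{2k}\pm|x-y_i|.
\]

Suppose first that every $y_i$ is within $1/M$ of another one. The graph of such pairs then has a spanning forest with at least $k$ edges. There are at most $(2k+1)^{2k}$ rooted forests. Integrating from the leaves, we see that these tuples have measure at most $(Ck^2M^{-n})^k\le C^kM^{-k}$.

Otherwise one point, say $y_1$, is at distance at least $1/M$ from all the others. Fix $x$ in the support of the amplitude, and put $r_i=|x-y_i|\in[1/4,1]$ and $v_i=(x-y_i)/r_i^2$. Then $1\le|v_i|\le4$, and for $i\ne1$,
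\[
|v_i-v_1|=\frac{|y_i-y_1|}{r_ir_1}\ge\frac1M.
\]
A random choice gives a unit vector $\omega$ with $|\omega\cdot v_1|\ge c/k$ and $|\omega\cdot(v_i-v_1)|\ge c/(kM)$ for all $i\ne1$. Take a unit vector $\omega'\perp\omega$, and put $\zeta=\omega+\sqrt{-1}\,\omega'$ and $z_i=2\zeta\cdot v_i$.

Let $\Phi_l$ be the homogeneous part of degree $l$ in the Taylor series of $\Phi$ at $x$. Since $\zeta\cdot\zeta=0$, the holomorphic extension of $\Phi$ satisfies $\Phi(x+t\zeta)=\sum_i\pm r_i(1+tz_i)^{1/2}$. Thus
\[
\Phi_l(\zeta)=\binom{1/2}l\sum_i\pm r_iz_i^l.
\]
The polynomial $z^2\prod_{i\ne1}(z-z_i)$ has coefficients at most $C^k$, vanishes at $z_2,\dots,z_{2k}$, and has modulus at least $M^{-Ck}$ at $z_1$. It follows that $|\Phi_l(\zeta)|\ge M^{-Ck}$ for some $2\le l\le2k+1$.

The number $2^{-l}\Phi_l(\zeta)$ is a Fourier coefficient of $t\mapsto\Phi_l(\omega\cos t+\omega'\sin t)$. Hence the derivative of $\Phi$ of order $l$ in some real direction has modulus at least $M^{-Ck}$ at $x$. By Cauchy's estimates, derivatives of order $l+1$ are at most $M^{Ck}$, so this lower bound persists on a ball of radius $M^{-C'k}$. We take a partition of unity at this scale and apply van der Corput's lemma, whose constant is at most $C^l$, on each piece. The result is
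\[
|I(\mathbf y)|\le M^{Ck}\lambda^{-1/(2k+1)}.
\]
This is at most $M^{-k}$ when $j(P)\ge C''k^2m$.
\end{proof}

\section{Short bilinear exponential sums: proof of Theorem \ref{thm:vin}}\label{sec:vin}

We follow the plan of Vinogradov's method \cite[Section 8.5]{IK}: expand the phase, apply H\"older's inequality in both variables, and use a mean value theorem. Mean value theorems are known for integer points in several variables \cite{ACK}, and for separated real points in one variable \cite{BDG}. We need one for measures in several variables, with control of the degree. Lemma \ref{lem:mean} provides it, by a real version of the classical iteration of Vinogradov, Linnik and Karatsuba.

The theorem is trivial unless $m\ge j^\theta$ and $j$ is large, so we assume both. Let $\eta=\eta(n)>0$ be a small constant, chosen at the end. Until then $c$ and $C$ do not depend on $\eta$, and $j$ is large in terms of $\eta$. Put
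\[
\lambda=2^j,\qquad h=2^{-\eta m},\qquad D=\Big\lceil\frac{4j}{\eta m}\Big\rceil,\qquad U=[-\tfrac12,\tfrac12)^n.
\]
Since $\theta\ge5/6$,
\begin{equation}\label{eq:D}
\lambda^{-5}\le h^D\le\lambda^{-4},\qquad4\eta^{-1}\le D\le5\eta^{-1}j^{1/6}.
\end{equation}

For even $n$, let $\calP$ be the space of all real polynomials on $\R^n$. For odd $n$, let it consist of those annihilated by $\Delta^{(n+1)/2}$; this operator annihilates $|x|$ away from the origin. In both cases $\calP$ is graded and translation invariant, and its homogeneous part of degree $l\ge1$ has dimension comparable to $l^{d-1}$.

Choose a basis $\phi_1,\dots,\phi_r$ of the part of $\calP$ of degrees $1,\dots,D$, with $\phi_i$ homogeneous of degree $l_i$ and with orthonormal coefficient vectors. Put $\phi=(\phi_1,\dots,\phi_r)$. Then
\begin{equation}\label{eq:r}
r\simeq D^d,\qquad r_1:=\#\{i:l_i<8j/m\}\le C\eta^dr.
\end{equation}
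The $\phi_i$ and their gradients are at most $D^C$ on $[-1,1]^n$. Finally, let $s=2Dr$ and $k=2sD$.

\subsection{The mean value estimate}

\begin{lemma}\label{lem:density}
Let $u_1,\dots,u_s$ be independent and uniformly distributed in an axis-parallel unit cube $V\subset[-1,1]^n$. Then $\phi(u_1)+\dots+\phi(u_s)$ has a density bounded by $D^{CDr}$.
\end{lemma}

\begin{proof}
We use a standard argument, as in \cite{CW}. The coefficients of a polynomial of degree at most $D$ are bounded by $C^D$ times its supremum on $V$. So for $\xi\in\R^r\setminus\{0\}$ there is $i$ with $A:=\sup_V|\partial_i(\xi\cdot\phi)|\ge C^{-D}|\xi|$.

The Remez inequality \cite{BG} states that $\sup_V|\pi|\le(4n/|E|)^{\deg\pi}\sup_E|\pi|$ for a polynomial $\pi$ and a set $E\subset V$. It shows that $|\partial_i(\xi\cdot\phi)|>A^{1/D}$ outside a set of measure $4nA^{-1/D}$. On each line in direction $i$, the complement of that set consists of $O(D)$ intervals on which the derivative is monotone. Integrating by parts,
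\[
\Big|\int_Ve(\xi\cdot\phi(u))\,du\Big|\le CDA^{-1/D}\le C'D|\xi|^{-1/D}.
\]
By Fourier inversion, the density is at most $\int_{\R^r}\min\{1,(C'D)^D/|\xi|\}^{2r}d\xi\le D^{CDr}$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\mu$ be a positive $2^{-m/2}$-spread measure on $U$. Then the $k$-fold convolution of $\phi_*\mu$ gives mass at most $b\lambda^{-r}$ to each axis-parallel cube of side $1/\lambda$, where $b=D^{CD^2r}\lambda^{r_1}$.
\end{lemma}

\begin{proof}
Let $\tau=2^{-\lfloor m/(4D)\rfloor}$. Since $m\ge4D$, we have $2^{-m/4}\le\tau^D\le2^{-m/8}$. For a dyadic subcube $Q$ of $U$ with side at least $\tau^D$, the measure $\mu_Q=|Q|^{-1}\mu|_Q$ has mass at most $1$. Put $F_Q(\xi)=\int e(\xi\cdot\phi)\,d\mu_Q$. Majorizing a cube by a Fej\'er kernel, we see that it suffices to prove
\begin{equation}\label{eq:mv}
\lambda^{-r}\int_{[-\lambda,\lambda]^r}|F_U|^{2sD}\le D^{CD^2r}\lambda^{r_1-r}.
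\end{equation}

The function $F_Q$ is the average of the $F_{Q'}$ over the subcubes $Q'$ of a given size. Repeated use of Jensen's inequality gives
\[
|F_U|^{2sD}\le\mathbb E\prod_{t=0}^{D-1}|F_{Q_t}|^{2s},
\]
where $\mathbb E$ averages over the chains $U=Q_0\supset\dots\supset Q_{D-1}$ with $Q_t$ of side $\tau^t$. Fix a chain, and majorize $\one_{[-\lambda,\lambda]^r}$ by another Fej\'er kernel. The corresponding term in \eqref{eq:mv} is at most $C^r$ times the measure of the event
\[
\Big|\sum_{t=0}^{D-1}\sum_{\iota=1}^s\big(\phi(u_{t,\iota})-\phi(u'_{t,\iota})\big)\Big|_\infty\le\frac1\lambda,
\]
where each $u_{t,\iota}$ and $u'_{t,\iota}$ is integrated against $\mu_{Q_t}$.

Choose $u_*\in Q_{D-1}$ and put $X_t=\sum_\iota(\phi(u_{t,\iota}-u_*)-\phi(u'_{t,\iota}-u_*))$. Since $\calP$ is translation invariant, the event implies $|\sum_tX_t|_\infty\le C^D/\lambda$. Also, the $i$-th coordinate of $X_t$ is always at most $D^C\tau^{tl_i}$. Writing $\gamma_{t,i}=\max\{\tau^{tl_i},1/\lambda\}$, we obtain
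\begin{equation}\label{eq:chain}
|(X_0+\dots+X_t)_i|\le C^D\gamma_{t+1,i}\qquad(0\le t<D,\ 1\le i\le r).
\end{equation}

Fix $t$, all the variables of earlier levels, and the $u'_{t,\iota}$. Rescale by $\tilde u_\iota=\tau^{-t}(u_{t,\iota}-u_*)$. Then \eqref{eq:chain} and the trivial bound confine $\sum_\iota\phi(\tilde u_\iota)$ to a box with sides
\[
C^D\min\{1,\gamma_{t+1,i}\tau^{-tl_i}\}=C^D\gamma_{t+1,i}/\gamma_{t,i}\ge\tau^D.
\]
Because $\tau^{t+D}\ge2^{-m/2}$, the rescaled measure gives each subcube of side $\tau^D$ at most its Lebesgue measure. Moving the $\tilde u_\iota$ within these subcubes changes the sum by at most $D^C\tau^D$. We may thus replace the rescaled measure by Lebesgue measure, at the cost of enlarging $C$.

By Lemma \ref{lem:density}, condition \eqref{eq:chain} at level $t$ holds on a set of measure at most $D^{CDr}\prod_i\gamma_{t+1,i}/\gamma_{t,i}$. We integrate the levels in the order $t=D-1,\dots,0$. The product telescopes, and the event has measure at most $D^{CD^2r}\prod_i\gamma_{D,i}$. Finally, $\gamma_{D,i}\le1$ for all $i$, and $\gamma_{D,i}=1/\lambda$ when $l_i\ge8j/m$. This proves \eqref{eq:mv}.
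\end{proof}

\subsection{The Taylor matrix of the distance}
Let $e_1$ be the first coordinate vector, and write
\[
|e_1+u-v|=\sum_{\alpha,\beta}c_{\alpha\beta}u^\alpha v^\beta
\]
near the origin. The binomial series shows that $|c_{\alpha\beta}|\le C^{|\alpha|+|\beta|}$ and that $4^{|\alpha|+|\beta|}c_{\alpha\beta}\in\Z$. This integrality will turn the following rank bound into a lower bound for a determinant.

\begin{lemma}\label{lem:rank}
For large $D_0$, the matrix $(c_{\alpha\beta})$ with $1\le|\alpha|\le D_0$ and $1\le|\beta|\le2D_0$ has rank at least $cD_0^d$.
\end{lemma}

\begin{proof}
We may include the row $\alpha=0$ and the column $\beta=0$, since this changes the rank by at most $2$. A linear relation among the rows is then a polynomial $\pi$ of degree at most $D_0$ such that all derivatives of $\pi(\partial)|x|$ of order at most $2D_0$ vanish at $e_1$. But $|x|^{2D_0-1}\pi(\partial)|x|$ is a polynomial of degree at most $2D_0$, so it vanishes identically.

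The distribution $\pi(\partial)|x|$ is therefore supported at the origin, and its Fourier transform is a polynomial. Away from the origin, that transform is a nonzero multiple of $|\xi|^{-n-1}$ times the symbol of $\pi(\partial)$. If $n$ is even, this forces $\pi=0$, and the rank is $\binom{D_0+n}n$. If $n$ is odd, $\pi$ is divisible by $|\xi|^{n+1}$, and the rank is at least $\binom{D_0+n}n-\binom{D_0-1}n\gtrsim D_0^{n-1}$.
\end{proof}

\subsection{Conclusion}
We use the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}, which passes from finite sums to measures by approximation. If $\mu',\nu'$ are complex measures supported in $\prod_{i\le r}[-A_i,A_i]$ and $\prod_{i\le r}[-B_i,B_i]$ respectively, then
\begin{multline}\label{eq:sieve}
\Big|\iint e(X\cdot Y)\,d\mu'(X)\,d\nu'(Y)\Big|^2\le C^r\prod_i(1+A_iB_i)\\
\times|\mu'|^{\otimes2}\{|X_i-X_i'|\le B_i^{-1}\ \forall i\}\ \ |\nu'|^{\otimes2}\{|Y_i-Y_i'|\le A_i^{-1}\ \forall i\}.
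\end{multline}

\begin{proof}[Proof of Theorem \ref{thm:vin}]
\emph{Localization.} Partition the supports into cubes of side $h/(10\sqrt n)$, and replace $\psi$ by a constant on each of the $O(h^{-2n})$ pairs of cubes. The total error is $O(h)$. Only pairs whose centers $x_0,y_0$ satisfy $\varrho=|x_0-y_0|\in[1/8,2]$ matter. For such a pair write $x=x_0+\varrho hOu$ and $y=y_0+\varrho hOv$, where $O$ is a rotation with $\varrho Oe_1=x_0-y_0$. Then $u,v\in U$, and the phase is $\lambda\varrho|e_1+hu-hv|$. After division by $(\varrho h)^n$, the two measures become $2^{-m/2}$-spread measures on $U$. We still call them $\mu,\nu$; their total variations are at most $1$.

By \eqref{eq:D}, the Taylor terms with $|\alpha|+|\beta|>D$ add up to $O(\lambda(Ch)^D)=O(1/\lambda)$. The terms with $\alpha=0$ or $\beta=0$ can be absorbed in the measures. The remaining coefficients $\lambda\varrho h^{|\alpha|+|\beta|}c_{\alpha\beta}$ form a matrix $\mathbf W$, whose rows and columns are coefficient vectors of polynomials in $\calP$. The errors $O(h)$ and $O(1/\lambda)$ are acceptable, so it suffices to bound
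\[
S=\iint e\big(\phi(u)\cdot W\phi(v)\big)\,d\mu(u)\,d\nu(v),
\]
where the $r\times r$ matrix $W$ has the same nonzero singular values as $\mathbf W$. Denote the singular values of $W$ by $\varsigma_1,\dots,\varsigma_r$. They are at most $\lambda$, since $h$ is small.

\smallskip
\emph{The determinant.} Take $D_0=\lfloor D/30\rfloor$, which is large when $\eta$ is small. Lemma \ref{lem:rank} provides a nonzero minor of $\mathbf W$ of order $r_0\ge cr$, with $|\alpha|\le D_0$ and $|\beta|\le2D_0$. Every minor is at most $\prod_i(1+\varsigma_i)$ in modulus. By integrality and \eqref{eq:D},
\begin{equation}\label{eq:det}
\Pi:=\prod_i(1+\varsigma_i)\ge\big(\lambda\varrho(h/4)^{3D_0}\big)^{r_0}\ge\lambda^{r_0/3}.
\end{equation}

\smallskip
\emph{The sieve.} Apply H\"older's inequality with exponent $k$ in $v$ and expand the power of the integral in $u$. Then do the same with the roles reversed. We get
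\[
|S|^{k^2}\le\Big|\iint e(X\cdot WY)\,d\mu'(X)\,d\nu'(Y)\Big|,
\]
with $|\mu'|\le(\phi_*|\mu|)^{*k}$ and $|\nu'|\le(\phi_*|\nu|)^{*k}$. By Bessel's inequality $|\phi|^2\le(4/3)^n$ on $U$, so both measures are supported in a ball of radius $R=Ck$.

In suitable orthonormal coordinates the phase is $\sum_i\varsigma_iX_iY_i$. Apply \eqref{eq:sieve} to the variables $\varsigma_iX_i$ and $Y_i$ with $\varsigma_i>0$, taking $A_i=\varsigma_iR$ and $B_i=R$. For fixed $X'$, the conditions in \eqref{eq:sieve} and the support condition confine $X$ to a box with sides $4R/(1+\varsigma_i)$. The same holds for $Y$. These sides exceed $\sqrt r/\lambda$, so every cube of side $1/\lambda$ meeting the box lies in its triple. By Lemma \ref{lem:mean}, the box has mass at most $b(12R)^r/\Pi$. With \eqref{eq:det} we conclude that
\[
|S|^{2k^2}\le(CR)^{4r}b^2\,\Pi^{-1}\le D^{CD^2r}\lambda^{2r_1-r_0/3}.
\]

By \eqref{eq:r} we can fix $\eta$ so small that $2r_1\le r_0/6$. By \eqref{eq:D}, $D^2\log D=o(j)$. Hence $|S|^{2k^2}\le\lambda^{-cr}$. Since $k=4D^2r$, $r\simeq D^d$ and $D\simeq j/m$,
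\[
|S|\le\exp(-cj/D^{d+4})\le\exp(-c'm^{d+4}/j^{d+3}).\qedhere
\]
\end{proof}

\section{The concentrated parts: proof of Proposition \ref{prop:conc}}\label{sec:conc}

Both assertions rest on a packing inequality that comes from the concavity of the square root.

\begin{lemma}\label{lem:packing}
If $R\in\calD$ and $\av f_R\le A$, then
\[
\sum_{P\subset R,\ \av f_P\le A}f\big(C_m(f,P)\big)\lesssim mA|R|.
\]
\end{lemma}

\begin{proof}
Let $f(P)>0$. The ratios $t_{P'}=\av f_{P'}/\av f_P$, $P'\in\calD_m(P)$, have mean $1$, and $(\sqrt t-1)^2\gtrsim t$ for $t>2$. Hence
\[
\av f_P^{1/2}|P|-\sum_{P'}\av f_{P'}^{1/2}|P'|=\frac12\av f_P^{1/2}\sum_{P'}\big(\sqrt{t_{P'}}-1\big)^2|P'|\gtrsim\frac{f(C_m(f,P))}{\av f_P^{1/2}}.
\]
The sum of the left side over all $P\subset R$ telescopes, and is at most $m\av f_R^{1/2}|R|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
(a) Start $\calS$ with the cubes having $j(Q)=J$. Below each $Q\in\calS$, add the maximal cubes $P$ with $\av f_P>4\av f_Q$ or $\av g_P>4\av g_Q$. They occupy at most half of $Q$, so $\calS$ is sparse. If $Q$ is the smallest member of $\calS$ containing $P$, then $\av f_P\le4\av f_Q$ and $\av g_P\le4\av g_Q$. By Lemma \ref{lem:packing} with $m=1$, these cubes $P$ contribute $O(\av f_Q\av g_Q|Q|)$.

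(b) We use parallel stopping cubes, as presented in \cite{Hy2}. Normalize $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$, and put $a_P=f(P)/\sigma(P)$ and $b_P=g(P)/w(P)$. Starting from $j=J$, build a family $\mathcal F$ by adding, below each $F\in\mathcal F$, the maximal cubes with $a_P>2a_F$. Build $\mathcal G$ from the $b_P$ in the same way. Let $F(P)$ and $G(P)$ be the smallest members of these families containing $P$. Let $\mathcal M_\sigma$ be the dyadic maximal operator for the measure $\sigma$. The dyadic maximal theorem gives
\begin{equation}\label{eq:principal}
\sum_{G\in\mathcal G}b_G^{p'}w(G)\lesssim1,\qquad
\sum_Pa_{F(P)}^{p-1}f(E_P)\le L_1\int|f|\,\mathcal M_\sigma(f/\sigma)^{p-1}\lesssim L_1.
\end{equation}

Consider the cubes with $G(P)\subset F(P)$. Fix $G\in\mathcal G$. All such cubes with $G(P)=G$ have the same $F(P)$, namely $F:=F(G)$. Let $X_G$ be the sum of $f(E_P)$ over these cubes. We divide them into classes by the conditions
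\[
2^i\le\av\sigma_P<2^{i+1},\qquad2^l\le\av w_P\av\sigma_P^{p-1}<2^{l+1},
\]
where $i\in\Z$ and $1\le2^l\le[w]_{A_p}$. In one class, $\av w_P\simeq2^{l-i(p-1)}$, so
\[
\av f_P\lesssim a_F2^i,\qquad\av g_P\lesssim b_G2^{l-i(p-1)}.
\]

Let $\Sigma_{i,l}$ be the sum of $f(E_P)g(E'_P)/|P|$ over the class. The bound for $\av g_P$ gives
\[
\Sigma_{i,l}\lesssim b_G2^{l-i(p-1)}X_G.
\]
Next, in each maximal cube $R$ of the class we apply Lemma \ref{lem:packing}, to $f$ or to $g$ according to the hypothesis. The cubes inside $R$ contribute $O(ma_F2^ib_Gw(R))$. Therefore
\[
\Sigma_{i,l}\lesssim ma_Fb_G2^iw(G).
\]
One bound decreases geometrically in $i$ and the other increases geometrically. Summing the smaller of the two,
\[
\sum_i\Sigma_{i,l}\lesssim2^{l/p}m^{1/p'}\big(a_F^{p-1}X_G\big)^{1/p}\big(b_G^{p'}w(G)\big)^{1/p'}.
\]
We sum over $l$, and then over $G$ by H\"older's inequality and \eqref{eq:principal}. The result is $O([w]_{A_p}^{1/p}m^{1/p'}L_1^{1/p})$.

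The cubes with $F(P)\subsetneq G(P)$ are treated by interchanging $(f,\sigma,p,E_P,L_1)$ and $(g,w,p',E'_P,L_2)$. Since $[\sigma]_{A_{p'}}^{1/p'}=[w]_{A_p}^{1/p}$, they give the second term.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section the constants are independent of the small parameter $\gamma$.

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
In the stated range $\alpha(p)=\max\{1,1/(p-1)\}$. The lower bound is standard (compare \cite{LPR}). Take $w=|x|^{(n-\gamma)(p-1)}$ and $f=|x|^{\gamma-n}\one_{\{|x|\le1/100\}}$. Then $[w]_{A_p}\simeq\gamma^{1-p}$ and $\|f\|_{L^p(w)}^p\simeq\gamma^{-1}$. By \eqref{eq:kernel}, $\B f(x)\gtrsim\gamma^{-1}|x|^{-n}$ for all large $x$ with $\cos(2\pi|x|-n\pi/2)\ge1/2$. So $\|\B f\|_{L^p(w)}^p\gtrsim\gamma^{-p-1}$, and the exponent is at least $1/(p-1)$. By duality it is also at least $1$.
\end{proof}

Both parts of Theorem \ref{thm:lower} follow from one construction.

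\begin{proposition}\label{prop:lattice}
Let $T$ be convolution with a kernel $\mathcal K$ satisfying $|\mathcal K|+|\nabla\mathcal K|\lesssim(1+|x|)^{-n}$, and let $\operatorname{dist}(a,\Z^n)\ge1/4$. For large $\lambda$ and an integer $1\le M\le\lambda$, put
\[
Z=\sum_{k\in\Z^n}\prod_{i=1}^n\Big(1-\frac{|k_i|}M\Big)_+\lambda^n\mathcal K(\lambda(k+a)).
\]
If $1<p\le2$, there is a weight with $[w]_{A_p}\lesssim\log\lambda$ and
\[
\|T\|_{L^p(w)\to L^p(w)}\gtrsim(\log\lambda)^{1/p}(|Z|-C).
\]
\end{proposition}

\begin{proof}
By dilation invariance we may work with the kernel $\lambda^n\mathcal K(\lambda x)$. Let $\gamma=1/\log\lambda$, and define the periodic weight
\[
w(x)=\begin{cases}\gamma^{2-p}\operatorname{dist}(x,\Z^n)^{(n-\gamma)(p-1)},&\operatorname{dist}(x,\Z^n)<1/8,\\
\gamma\operatorname{dist}(x,a+\Z^n)^{\gamma-n},&\text{otherwise.}\end{cases}
\]
Consider a cube of diameter at most $1/32$. If it comes within $1/16$ of one of the two lattices, then $w$ is a multiple of a power weight on it, with characteristic $O(\gamma^{1-p})$ or $O(\gamma^{-1})$. If it does not, then $\gamma\lesssim w\lesssim1$ on it. On larger cubes, periodicity gives $\av w_Q\lesssim1$ and $\av\sigma_Q\lesssim\gamma^{-1/(p-1)}$. Thus $[w]_{A_p}\lesssim1/\gamma$.

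Let $f$ be $\sigma$ restricted to the balls $B(k,\lambda^{-2})$, and let $g$ be $w$ restricted to the balls $B(k+a,\lambda^{-2})$, where $k\in\{1,\dots,M\}^n$. The masses of the individual balls are $\sigma_0\simeq\gamma^{-1/(p-1)}$ and $w_0\simeq1$. The gradient of the dilated kernel is $O(\lambda|x|^{-n})$, so we may replace each ball by its center:
\[
\av{Tf,g}=M^n\sigma_0w_0\big(Z+O(1)\big).
\]
Dividing by $\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}=M^n\sigma_0^{1/p}w_0^{1/p'}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Part (ii) is Proposition \ref{prop:lattice} with $p=2$, combined with \eqref{eq:kernel}.

For (i) we perturb the ball to fit a lattice. Constructions of this kind go back to Jarn\'ik \cite{Ja}, and were used for weighted Fourier inequalities by Cairo and Zhang \cite{CZ}. Every smooth even function $H$, homogeneous of degree $1$ and close to $1$ in $C^2(\mathbb S^{n-1})$, is the support function of a body $\Omega$ of the required type. By stationary phase (see \cite[Section 2.3]{So}), the kernel of $\B_\Omega$ satisfies the hypothesis of Proposition \ref{prop:lattice}, and for $|x|\ge1$ it equals
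\[
c_\Omega(x/|x|)\,|x|^{-n}\cos\big(2\pi H(x)-\tfrac{n\pi}2\big)+O(|x|^{-n-1}),
\]
with $c_\Omega$ continuous and positive.

Take $a=(2^{-1/(n+1)},2^{-2/(n+1)},\dots,2^{-n/(n+1)})$. Its coordinates are algebraic and, together with $1$, linearly independent over $\mathbb Q$. For distinct $k,k'\in\Z^n$ with $|k|_\infty,|k'|_\infty\le M$, some coordinate of $(k+a)\wedge(k'+a)$ is a nontrivial integer combination of $1,a_1,\dots,a_n$ with coefficients $O(M^2)$. By Liouville's inequality, the directions of the vectors $\pm(k+a)$ are therefore $M^{-C}$-separated for $M\ge2$.

We construct $H(x)=|x|\big(1+\sum_{i\ge1}h_i(x/|x|)\big)$ inductively, with $\lambda_0=M_0=1$ and $\lambda_i=M_i^{C(i+2)+1}$. Let $h_i$ be an even sum of disjoint bumps, of width comparable to $M_i^{-C}$ and height $O(1/\lambda_i)$, chosen so that the $i$-th partial sum $H_i$ satisfies
\[
\lambda_iH_i(k+a)-\tfrac n4\in\Z\qquad\text{for }|k|_\infty\le M_i.
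\]
Then $\|h_i\|_{C^{i+2}}\le C_i/M_i$. Choose $M_i>M_{i-1}$ so large that $\log M_i\ge e^i$ and that this norm is at most $c2^{-i}/(\lambda_{i-1}M_{i-1})$, with $c$ small.

The series converges in $C^\infty$ and defines a body $\Omega$. The later terms are so small that $\cos(2\pi\lambda_iH(k+a)-n\pi/2)\ge1/2$ for $|k|_\infty\le M_i$. For $\lambda=\lambda_i$, $M=M_i$ and large $i$, we obtain
\[
Z\gtrsim\log M_i\gtrsim\frac{\log\lambda_i}{\log\log\lambda_i}.
\]
Proposition \ref{prop:lattice} gives weights with $[w_i]_{A_p}\lesssim\log\lambda_i$ for which the norm of $\B_\Omega$ is at least a constant times $(\log\lambda_i)^{1+1/p}/\log\log\lambda_i$. This proves (i).
\end{proof}

\end{document}
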